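# A Block Forcing Approach to Strong Structural Controllability of Consensus Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies leader-follower consensus networks with unknown positive coupling weights. We give a color-change rule that is necessary and sufficient for controllability under every choice of weights, for directed, undirected and signed networks. The condition can be checked in linear time when the number of leaders is fixed, and is coNP-complete in general. Moreover, the smallest dimension of the controllable subspace is NP-hard to approximate within a factor $n^{1-\varepsilon}$, where $n$ is the number of agents. Finally, we address minimum leader selection.

## I. Introduction

Consensus dynamics are a basic model for networks of interacting agents. Each agent moves towards its neighbours, at rates given by positive weights, and the state matrix is the negative of a weighted graph Laplacian. Some agents, called leaders, also receive an external input. Controllability of such networks has been studied since [1], [2]. As the weights are seldom known, one would like to infer controllability from the graph alone.

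This is the aim of strong structural controllability, introduced by Mayeda and Yamada [3]. If the weights may have either sign and the diagonal of the state matrix is free, the answer is known: all systems on the graph are controllable if and only if the leaders form a zero forcing set [4].

For consensus networks the weights are positive and determine the diagonal. Zero forcing then remains sufficient but is no longer necessary, as the recent survey [5] points out. Research has therefore concentrated on lower bounds for the smallest dimension of the controllable subspace. Bounds in terms of distances to the leaders were obtained in [6], [7], and combined with zero forcing in [8]. However, the distance bound certifies full controllability only for zero forcing sets [8]. Other sufficient conditions appear in [9], and exact conditions for paths, cycles and trees in [10]. To our knowledge, finding an exact condition for general graphs has remained open.

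The closest related work concerns sign patterns. Klee, Ladner and Manber [11] studied the patterns all of whose realizations have full rank (L-matrices), and showed that recognizing them is hard. L-matrices lead to controllability criteria for restricted families of sign patterns [12], [13]. Signed zero forcing [14] gives a sufficient condition for sign patterns with real spectra [15]. In these works the matrix entries vary independently. Hence an uncontrollable realization of the pattern need not be a Laplacian.

We make three contributions. Firstly, we characterize strong structural controllability of consensus networks by a color-change rule. The main step is to realize every obstruction as an eigenvector of a Laplacian. Secondly, we determine the complexity of the problem. For $k$ leaders, the test takes time $4^k k^2$ times a linear function of the size of the graph. In contrast, it is NP-hard to tell whether a network is controllable for all weights, or has a controllable subspace of dimension at most $n^\varepsilon$ for some weights. Finally, we show that minimum leader selection is fixed-parameter tractable for undirected networks and $\Sigma_2^p$-complete for directed ones.

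Section II fixes the notation, and Section III formulates the problems. Section IV contains the results and their proofs. We conclude in Section V.

## II. Preliminaries

Let $G=(V,E)$ be a directed graph with $n\geq2$ vertices and no self-loops. The set of out-neighbours of $i$ is denoted by $N(i)$, and $N(R)=\bigcup_{i\in R}N(i)$. Each arc $(i,j)$ has a prescribed sign $\sigma_{ij}\in\{-1,1\}$. The network is *unsigned* if all signs are $1$. In an *undirected* network, $E$ and $\sigma$ are symmetric, and we regard two opposite arcs as one edge.

### A. Consensus networks

Weights $w_{ij}$, $(i,j)\in E$, are *admissible* if they are positive and, for undirected networks, symmetric. They define a matrix $X$ by
$$
X_{ji}=\sigma_{ij}w_{ij}\quad\text{for }(i,j)\in E,\qquad X_{jj}=-\sum_{i:(i,j)\in E}w_{ij},
$$
with all other entries zero. For unsigned networks $-X$ is the usual weighted Laplacian. In general it is the signed Laplacian of [16].

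Given a set $V_L\subseteq V$ of $k\geq 1$ leaders, we consider the system
$$
\dot x(t)=Xx(t)+Uu(t), \tag{1}
$$
where the columns of $U$ are the unit vectors indexed by $V_L$.

**Definition 1.** Let $\gamma(G;V_L)$ be the minimum, over all admissible weights, of the dimension of the controllable subspace of (1). We call $(G;V_L)$ *strongly controllable* if $\gamma(G;V_L)=n$.

We will also use the larger class $\mathcal S(G)$ of all real matrices whose off-diagonal entries have the same signs as those of $X$. Neither the diagonal nor symmetry is constrained in $\mathcal S(G)$.

### B. Zero forcing and distance bounds

Color the leaders black and all other vertices white. In zero forcing, a black vertex with exactly one white out-neighbour colors that neighbour black. The vertices that eventually become black form the *derived set*. If this is $V$, then $V_L$ is a *zero forcing set*.

The size of the derived set is a lower bound for $\gamma(G;V_L)$. The bounds of [7], [8] assign to each vertex its vector of distances from the leaders, or from the vertices of the derived set. We only need the fact that these bounds never exceed the number of distinct vectors.

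### C. Signings and block forcing

A *signing* is a vector $s\in\{-1,0,1\}^V$. It *balances* a vertex $i$ if the numbers $\sigma_{ij}s_j$, $j\in N(i)$, are all zero or include both $1$ and $-1$. This is the notion of balance from the theory of L-matrices [11].

**Definition 2.** A *signed fort* is a nonzero signing $s$ that balances every vertex $i$ with $s_i=0$.

**Definition 3.** Let $B$ be the set of black vertices, let $R\subseteq B$, and suppose that $W=N(R)\setminus B$ is nonempty. We say that $R$ *forces* $W$ if no nonzero signing with support in $W$ balances all vertices of $R$. In that case, all vertices of $W$ may be colored black. We call $V_L$ a *block forcing set* if some sequence of such forces, starting from $B=V_L$, colors all of $V$.

A rule in which sets force sets was used for a different matrix class in [17]. Note that every force satisfies
$$
|W|\leq |R|. \tag{2}
$$
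Otherwise the equations $\sum_{j\in N(i)\cap W}\sigma_{ij}z_j=0$, $i\in R$, would have a nonzero solution, whose sign vector balances all of $R$. Thus the forces with $|R|=1$ are exactly those of zero forcing.

## III. Problem statement

Our first goal is to replace the known sufficient conditions by an exact one.

**Problem 1.** Find a graph-theoretic condition on $G$ and $V_L$ that holds if and only if $(G;V_L)$ is strongly controllable.

We also want to know what can be computed efficiently. In particular, we ask whether any tractable lower bound can stay close to $\gamma(G;V_L)$.

**Problem 2.** Determine how hard it is to test strong controllability, to approximate $\gamma(G;V_L)$, and to select a minimum set of leaders.

## IV. Main results

Section IV-A solves Problem 1. Section IV-B turns the resulting condition into an algorithm, and Section IV-C gives the corresponding hardness results. Leader selection is the subject of Section IV-D.

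### A. Necessary and sufficient condition for strong controllability

**Theorem 1.** *For a directed or undirected network $G$ with leader set $V_L$, the following are equivalent:*

1. *$(G;V_L)$ is strongly controllable.*
2. *$V_L$ is a block forcing set.*
3. *No signed fort vanishes on $V_L$.*
4. *For all $t_0<t_1$ and every continuous map $X:[t_0,t_1]\to\mathcal S(G)$, the system $\dot x=X(t)x+Uu$ is controllable on $[t_0,t_1]$.*

Theorem 1 is the counterpart for consensus networks of the zero forcing theorem of [4]. Unlike the conditions of [6]–[10], it is exact on every graph. It also shows that controllability for all constant Laplacian weights already implies controllability under time-varying weights and arbitrary self-dynamics. We illustrate the improvement with an example, and then prepare the proof with three lemmas.

**Example 1.** Consider an unsigned undirected network with $m\geq3$ layers $\{(a,1),(a,2),(a,3)\}$, $a=1,\dots,m$. Join $(a,b)$ to $(a+1,b')$ whenever $b\neq b'$, and add a hub adjacent to all other vertices. Take the hub and the first layer as leaders.

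Suppose that the first $a$ layers are black. A signing $(s_1,s_2,s_3)$ of layer $a+1$ that balances layer $a$ satisfies $s_1=-s_2=s_3=-s_1$, so it is zero. Thus each layer forces the next. By Theorem 1, these four leaders give $\gamma=n=3m+1$.

On the other hand, a vertex outside a given layer has zero, two or three neighbours in that layer. Every zero forcing set therefore meets all $m$ layers. Furthermore, the derived set of our four leaders is $V_L$ itself, and all vertices in layers $3,\dots,m$ have the same distance vector. So the bounds of [7], [8] are at most $8$, for every $m$.

**Lemma 2.** *Let $s$ be a signing that vanishes on $B$ and balances every vertex of $B$. If $R\subseteq B$ forces $W$, then $s$ vanishes on $W$.*

*Proof.* We have $N(R)\subseteq B\cup W$. Hence the restriction of $s$ to $W$ balances all vertices of $R$. It must be zero by Definition 3. ∎

**Lemma 3.** *If $B\neq V$ and no subset of $B$ can perform a force, then there is a signed fort with support $V\setminus B$.*

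*Proof.* Among the signings that vanish on $B$ and balance all vertices of $B$, choose $s$ with maximal support. The zero signing shows that such signings exist. Let
$$
R=\{i\in B: s\text{ vanishes on }N(i)\},\qquad W=N(R)\setminus B.
$$
For every $i\in B\setminus R$, both signs occur among the numbers $\sigma_{ij}s_j$. Such a vertex stays balanced if zero entries of $s$ are changed.

Suppose that $W\neq\varnothing$. Since $R$ does not force $W$, some nonzero signing $s'$ supported in $W$ balances all of $R$. As $s$ vanishes on $N(R)$, the vector $s+s'$ is a signing that balances all of $B$. This contradicts maximality, so $W=\varnothing$.

Now suppose that $s_j=0$ for some $j\notin B$. Since $W=\varnothing$, we have $j\notin N(R)$. Changing $s_j$ to $1$ therefore keeps all of $B$ balanced, which again contradicts maximality. Hence the support of $s$ is $V\setminus B$. ∎

The next lemma is the main step. We first choose a flow on the arcs, and only afterwards recover the eigenvector and the weights from it.

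**Lemma 4.** *Let $s$ be a signed fort with zero set $B$, and assume that every vertex is reachable from $B$. Then there are admissible weights and a vector $z$ with sign vector $s$ such that $z^TX=-z^T$.*

*Proof.* Let $F=V\setminus B$. For each $i\in B$, choose positive integers $f_{ij}$, $j\in N(i)\cap F$, with
$$
\sum_{j\in N(i)\cap F}\sigma_{ij}s_jf_{ij}=0. \tag{3}
$$
This is possible because $s$ balances $i$. Indeed, if $p$ of the numbers $\sigma_{ij}s_j$ equal $1$ and $p'$ equal $-1$, assign $p'$ to the former arcs and $p$ to the latter.

We will construct numbers $a_j>0$, $j\in F$, and set $z_j=s_ja_j$ on $F$ and $z=0$ on $B$. Arcs from $B$ to $F$ receive the weights $w_{ij}=f_{ij}/a_j$. Then (3) gives $(z^TX)_i=0$ for all $i\in B$. It remains to choose $a$ and the other weights so that $(z^TX)_i=-z_i$ on $F$.

*Directed networks.* Let $d(j)$ be the distance from $B$ to $j$. For arcs $(i,j)$ inside $F$, put $f_{ij}=n^{-d(i)}$. For $j\in F$, define
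$$
a_j=\sum_{i:(i,j)\in E}f_{ij}-\sum_{l\in N(j)\cap F}\sigma_{jl}s_js_lf_{jl}.
$$
The last arc of a shortest path from $B$ to $j$ contributes at least $n^{1-d(j)}$ to the first sum. The second sum is at most $(n-1)n^{-d(j)}$. Hence $a_j>0$.

Give every arc $(i,j)$ with $j\in F$ the weight $f_{ij}/a_j$, and all other arcs weight $1$. For $i\in F$ we obtain
$$
(z^TX)_i=-s_i\sum_{l:(l,i)\in E}f_{li}+\sum_{j\in N(i)\cap F}\sigma_{ij}s_jf_{ij}=-s_ia_i=-z_i .
$$

*Undirected networks.* Call an edge $\{i,j\}$ inside $F$ *coherent* if $\sigma_{ij}s_is_j=1$, and *incoherent* otherwise. Let $K$ be the ordinary Laplacian, with unit weights, of the graph on $F$ formed by the coherent edges. For $j\in F$, put
$$
b_j=\#\{\text{incoherent edges at }j\}+\sum_{i\in B\cap N(j)}f_{ij}.
$$
Every component of the coherent graph contains a vertex with $b_j>0$. Indeed, a path from $B$ first enters the component along an incoherent edge or an edge from $B$.

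As $\tau\to\infty$, the matrix $(I-\tau K)^{-1}$ exists for all large $\tau$ and tends to the orthogonal projection onto $\ker K$. This projection replaces a vector by its average on each component. We can therefore fix $\tau>0$ such that $a=(I-\tau K)^{-1}b$ is positive. Note that $a=\tau Ka+b$.

Give coherent edges weight $\tau$, incoherent edges $\{i,j\}$ weight $1/(a_i+a_j)$, and edges inside $B$ weight $1$. For $j\in F$,
$$
-(Xz)_j=\sum_{i\in N(j)}w_{ij}(z_j-\sigma_{ij}z_i).
$$
A coherent edge contributes $s_j\tau(a_j-a_i)$ to this sum. An incoherent edge contributes $s_j$, and an edge from $i\in B$ contributes $s_jf_{ij}$. Thus
$$
-(Xz)_j=s_j(\tau Ka+b)_j=z_j .
$$
Since $X$ is symmetric, this completes the proof. ∎

*Proof of Theorem 1.* We show that $1\Rightarrow3\Rightarrow2\Rightarrow4\Rightarrow1$.

Assume statement 1. Every vertex is reachable from $V_L$, since the input cannot affect an unreachable vertex. If a signed fort vanished on $V_L$, Lemma 4 would give admissible weights and a left eigenvector $z$ with $z^TU=0$. This contradicts the Hautus test, so statement 3 holds.

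Assume statement 3. Starting from $V_L$, apply forces until none is possible. By Lemma 3 the final black set is $V$, which gives statement 2.

Assume statement 2. By the standard duality criterion, it suffices to show that a solution of $\dot z=-X(t)^Tz$ with $U^Tz\equiv0$ on $[t_0,t_1]$ is zero. Suppose that $z$ vanishes identically on the current black set $B$, as is the case for $B=V_L$. For $i\in B$ and all $t$,
$$
0=\dot z_i(t)=-\sum_{j\in N(i)}X_{ji}(t)z_j(t).
$$
Hence the sign vector of $z(t)$ balances every vertex of $B$. By Lemma 2, $z$ also vanishes identically on the next forced set. Induction gives $z\equiv0$, so statement 4 holds.

Finally, statement 1 is a special case of statement 4. ∎

### B. Verification algorithm

Although Definition 3 quantifies over sets and signings, only a few vertices matter at any stage. Call a black vertex *active* if it has a white out-neighbour.

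---

**Algorithm 1:** Test for strong controllability

**Input:** Network $G$ and leader set $V_L$.

1. Set $B=V_L$.
2. Let $A$ be the set of active vertices.
3. Search for $R\subseteq A$ such that $W=N(R)\setminus B$ satisfies $1\leq|W|\leq|R|$ and $R$ forces $W$.
4. If such an $R$ is found, replace $B$ by $B\cup W$ and go to step 2.
5. Return "strongly controllable" if $B=V$, and "not strongly controllable" otherwise.

---

**Theorem 5.** *Algorithm 1 is correct, and can be implemented in time $O(4^kk^2n+|E|)$.*

*Proof.* Removing inactive vertices from $R$ changes neither $W$ nor whether $R$ forces $W$. By (2), step 3 therefore finds a force whenever one exists. Correctness follows from Theorem 1 and Lemma 3.

After a force, the vertices of $R$ are inactive, and only vertices of $W$ can have become active. Since $|W|\leq|R|$, the number of active vertices never increases. Hence
$$
|A|\leq k \tag{4}
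$$
throughout the algorithm.

We maintain a list of the white out-neighbours of each vertex, at a total cost of $O(n+|E|)$. Vertices with more than $k$ white out-neighbours cannot belong to $R$ and are skipped in step 3. For a set $R$ of size $j$, we compute $W$ and test at most $3^j$ signings, each in time $O(k^2)$. As $\sum_j\binom kj3^j=4^k$, step 3 takes time $O(4^kk^2)$. It is executed at most $n$ times. ∎

### C. Hardness of approximating the controllable dimension

We now show that the exponential dependence on $k$ is unavoidable under a standard hypothesis. We also show that the gap seen in Example 1 cannot be removed by designing better bounds.

**Theorem 6.** *The following hold, even for connected unsigned undirected networks.*

1. *For every fixed $\varepsilon\in(0,1)$, it is NP-hard to distinguish $\gamma(G;V_L)=n$ from $\gamma(G;V_L)\leq n^\varepsilon$. Hence $\gamma$ is NP-hard to approximate within a factor $n^{1-\varepsilon}$.*
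2. *Deciding strong controllability is coNP-complete.*
3. *Unless the Exponential Time Hypothesis fails, strong controllability cannot be decided in time $2^{o(k)}n^{O(1)}$.*

Since $1\leq\gamma\leq n$, the exponent in statement 1 is optimal.

We begin with an encoding of satisfiability by signings, in the spirit of [11]. Let $\varphi$ be a 3-CNF formula with $q\geq2$ variables and $m$ clauses. Put $Y=\{y_i,\bar y_i:0\leq i\leq q\}$, where $y_i,\bar y_i$ represent the literals for $i\geq1$. Let $\mathcal C$ be the following list of $3q+1+m$ subsets of $Y$:

- (a) $\{y_i,\bar y_i\}$, for $0\leq i\leq q$;
- (b) $\{y_0,y_i,\bar y_i\}$ and $\{y_0,\bar y_0,y_i\}$, for $1\leq i\leq q$;
- (c) for each clause, the set consisting of its literals and $\bar y_0$.

A signing of $Y$ *balances* a set if it vanishes on that set or takes both signs on it. To a truth assignment we associate the signing $\xi$ that equals $1$ on $y_0$ and the true literals, and $-1$ elsewhere.

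**Lemma 7.** *The nonzero signings of $Y$ that balance all sets in $\mathcal C$ are exactly the signings $\pm\xi$ associated with satisfying assignments of $\varphi$.*

*Proof.* The sets (a) are balanced exactly when $y_i$ and $\bar y_i$ have opposite values for all $i$. Given this, the sets (b) are balanced exactly when, for every $i$, the values of $y_i$ and $y_0$ are both zero or both nonzero. So a nonzero signing balances (a) and (b) if and only if it equals $\pm\xi$ for some assignment. Since $\xi_{\bar y_0}=-1$, a set (c) is then balanced if and only if its clause contains a true literal. ∎

*Proof of Theorem 6.* Let $\ell\geq2$. We construct an unsigned undirected network containing the vertices of $Y$ as follows.

- For each set in $\mathcal C$, add a leader $c$ adjacent to the elements of that set.
- Add a path $p_1,\dots,p_\ell$.
- Join $y_0$ to $p_1$, and join every other vertex of $Y$ to all of $p_1,\dots,p_\ell$.

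The network is connected. It has $k=3q+1+m$ leaders and $n=n_0+\ell$ vertices, where $n_0=k+2q+2$.

Suppose first that $\varphi$ is unsatisfiable. By Lemma 7, the leaders force $Y$. Then $y_0$ forces $p_1$, and each $p_j$ forces $p_{j+1}$. Hence $\gamma=n$ by Theorem 1.

Suppose next that $\varphi$ is satisfiable, and let $\xi$ be associated with a satisfying assignment. We will find weights for which the controllable subspace has dimension at most $n_0$. In the sums below, non-edges have weight zero.

Each leader has neighbours of both signs. So we can choose positive weights on the edges at the leaders such that
$$
\sum_{y\in Y}w_{cy}\xi_y=0\qquad\text{for every leader }c. \tag{5}
$$
Write $D_y=\sum_cw_{cy}$. For $i=1,2$, consider the leader adjacent to $\{y_0,y_i,\bar y_i\}$. Add $\beta>0$ to the weights of its edges to $y_0$ and to the false literal. This preserves (5), increases $D_{y_0}$ by $2\beta$, and increases every other $D_y$ by at most $\beta$. With the new weights, define
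$$
\Delta=D_{y_0}+1,\qquad \eta_y=\frac{\Delta-D_y-\xi_y}{\ell}.
$$
Then $\eta_{y_0}=0$, and for sufficiently large $\beta$ we have $\eta_y>1$ for all $y\neq y_0$. Give the edges of the path weight $1$, and set
$$
w_{yp_1}=\eta_y+\xi_y,\qquad w_{yp_j}=\eta_y\quad(j\geq2).
$$
These numbers are positive exactly on the edges of the network. The total weight at every $y\in Y$ equals $\Delta$.

Consider the subspace
$$
\mathcal V=\Big\{x\in\mathbb R^n:\ \sum_{y\in Y}\xi_yx_y=0,\ \ x_{p_1}=\dots=x_{p_\ell}\Big\}.
$$
It has dimension $n_0$ and contains $\operatorname{im}U$. We claim that it is $X$-invariant. Note that $\sum_y\xi_y=0$, and that $\sum_y\xi_yD_y=0$ by (5). Let $x\in\mathcal V$ have the value $\pi$ on the path. Then
$$
\sum_y\xi_y(Xx)_y=\sum_y\xi_y\Big(-\Delta x_y+\sum_cw_{cy}x_c+(\Delta-D_y)\pi\Big)=0 .
$$
Furthermore, $\sum_y\xi_y(x_y-\pi)=0$, and therefore
$$
(Xx)_{p_j}=\sum_yw_{yp_j}(x_y-\pi)=\sum_y\eta_y(x_y-\pi),
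$$
which does not depend on $j$. This proves the claim. Consequently, $\mathcal V$ contains the controllable subspace, and $\gamma\leq n_0$.

Choosing $\ell=n_0^{\lceil1/\varepsilon\rceil}$ gives a polynomial-time reduction with $n_0\leq n^\varepsilon$. This proves the first part of statement 1. The second part follows by applying the first with $\varepsilon/2$.

The reduction also proves coNP-hardness. A signed fort vanishing on $V_L$ certifies that a network is not strongly controllable, so statement 2 follows.

Finally, the Exponential Time Hypothesis implies that 3-SAT has no algorithm with running time $2^{o(q+m)}$ [18]. Since $k=O(q+m)$, we obtain statement 3. ∎

### D. Leader selection

The *leader selection problem* asks, for a network $G$ and an integer $\kappa\geq1$, whether some set of at most $\kappa$ leaders makes $G$ strongly controllable. For zero forcing, the corresponding problem belongs to NP. For consensus networks we have the following.

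**Theorem 8.**

1. *For undirected networks, leader selection can be solved in time $g(\kappa)(n+|E|)$, for a computable function $g$.*
2. *For directed networks, leader selection is $\Sigma_2^p$-complete, even in the unsigned case.*

*Proof.* For statement 1, we first bound the pathwidth, as Aazami [19] did for zero forcing. Suppose that $(G;V_L)$ is strongly controllable and $|V_L|\leq\kappa$. Run Algorithm 1, and form the sequence of sets consisting of $V_L$ followed by $A\cup W$ for each force. By (2) and (4), each set has at most $2\kappa$ elements.

A vertex appears when it becomes black, and remains exactly as long as it is active. Its appearances are therefore consecutive. The endpoints of an edge either become black together, or the earlier one is active when the later one becomes black. In both cases they share a set. Thus $G$ has pathwidth at most $2\kappa-1$.

Bodlaender's algorithm [20] either finds a tree decomposition of width at most $2\kappa-1$, or reports that none exists. In the latter case we answer no. Otherwise, by Theorem 1, we must decide whether there are vertices $v_1,\dots,v_\kappa$ such that no two disjoint sets avoiding them are the positive and negative parts of a signed fort. This is a sentence of monadic second-order logic on the signed graph, depending only on $\kappa$. By Courcelle's theorem [21], it can be decided in linear time from the tree decomposition. Both algorithms run in linear time for fixed $\kappa$, with computable constants.

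For statement 2, membership in $\Sigma_2^p$ follows from statement 3 of Theorem 1. For hardness we use the following $\Sigma_2^p$-complete problem [22]: given a 3-CNF formula $\varphi$ and a number $h$, decide whether some assignment of the first $h$ variables has no satisfying extension.

Take $Y$ and $\mathcal C$ as in Section IV-C. For each set in $\mathcal C$, add a vertex $c$ with arcs to the elements of that set. For $i=1,\dots,h$, add four vertices with
$$
N(a_i)=\{y_i,\bar y_0\},\quad N(b_i)=\{y_i,y_0\},\quad N(r_i)=\{a_i,b_i\},\quad N(t_i)=\{r_i,y_0\}.
$$
There are no other arcs. Put $\kappa=|\mathcal C|+2h$.

The vertices $c$ and $t_i$ have no in-neighbours, so they must be leaders. The signing that equals $1$ on $a_i$, $-1$ on $b_i$ and zero elsewhere is a signed fort. Hence $a_i$ or $b_i$ must be a leader. A successful set of at most $\kappa$ leaders therefore consists of all $c$, all $t_i$, and exactly one vertex of each pair $a_i,b_i$.

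Such a set corresponds to an assignment $\alpha$ of the first $h$ variables, with variable $i$ true if $a_i$ is chosen. Let $R$ consist of the vertices $c$ and the chosen vertices. By Lemma 7, a nonzero signing of $Y$ balancing all of $R$ exists if and only if $\alpha$ has a satisfying extension.

If there is no such extension, then $R$ forces $Y$. Next, each $t_i$ forces $r_i$, and $r_i$ forces the unchosen vertex of its pair. So the network is strongly controllable.

If there is such an extension, let $\xi$ be its signing. Extend $\xi$ by $-1$ on each $r_i$, by $1$ on each unchosen $a_i$ or $b_i$, and by zero on the leaders. The result balances $R$, and it balances each $t_i$ because $\xi_{y_0}=1$. It is thus a signed fort vanishing on the leaders, and the network is not strongly controllable. This completes the reduction. ∎

## V. Conclusions

We have shown that a consensus network is controllable for all positive weights if and only if its leaders form a block forcing set. The same condition applies to directed, undirected and signed networks, and also guarantees controllability under time-varying weights. There are networks in which four leaders suffice, while zero forcing needs about a third of all agents.

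The condition can be verified in linear time for any fixed number of leaders, and is coNP-complete in general. Unless P = NP, no polynomial-time bound approximates the smallest dimension of the controllable subspace within a factor $n^{1-\varepsilon}$.

Two questions on leader selection remain open. We do not know whether the problem is $\Sigma_2^p$-complete for undirected networks, or whether it is fixed-parameter tractable for directed ones.
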